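\documentclass{amsart}
\usepackage{a4,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\b{{\bf b}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\eps{\epsilon}
\renewcommand{\L}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Smoothing effects for the relativistic heat equation]{Smoothing effects for the relativistic heat equation in any dimension: Harnack inequality, eventual regularity and persistent jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study entropy solutions of the relativistic heat equation in $\R^N$ with arbitrary bounded, compactly supported data. For each $\delta>0$, they are smooth after an explicit time outside a layer of width $\delta$ at the front. This is optimal, since infinitely many interior jumps may be present at all times. The layer can be removed under conditions on the datum near the boundary of its support. In dimension one we also find the sharp growth of the smoothing time. One of the tools is a differential Harnack inequality, which proves, for this equation, the conjecture that entropy solutions have bounded variation in time.
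\end{abstract}

\section{Introduction and main results}

This paper studies how the relativistic heat equation (RHE) \cite{Ros,Bre},
\begin{equation}\label{rhe}
u_t=\dv\left(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}\right),\qquad t>0,\ x\in\R^N,
\end{equation}
removes the singularities of its solutions. The viscosity and the limiting speed have been scaled to $1$. Throughout, $0\le u_0\in L^1\cap L^\infty(\R^N)$ is not zero, $K$ is its support and $u$ is the associated entropy solution \cite{ACM05}. The support of $u(t)$ is the closure of
$$\Omega(t):=\{x:\dist(x,K)<t\},$$
see \cite{ACMM} and Section \ref{s2}. We say that $u$ is \emph{smooth inside its support after time $T$} if it is $C^\infty$ in $\{t>T,\ x\in\Omega(t)\}$.

Caselles \cite{Cas07} showed that a global bound on $\nabla\log u$ is preserved; see \cite{CS} for related global estimates. Andreu, Caselles and Maz\'on \cite{ACM08} proved smoothness inside the support for a class of log-concave data. In dimension one, Carrillo, Caselles and Moll \cite{CCM} did so for data which are Lipschitz and positive on an interval. The closest work is that of Calvo, Campos, Caselles, S\'anchez and Soler \cite[Theorem 6.1]{CCCSS}. They prove eventual smoothness inside the support when $N=1$, $u_0\in BV$ has finitely many zeros and non-Lipschitz points in its support, and $u_t(t)$ is assumed to be a finite measure. Both one-dimensional proofs use the inverse distribution function. We know of no earlier result on the removal of interior singularities for $N\ge2$.

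Our first theorem holds in every dimension and asks for no regularity or lower bound on $u_0$. For compact $K$ and $r>0$ set
$$m(r):=\|u_0\|_\infty^{-1}\min_{x_0\in K}\int_{B(x_0,r)}u_0\,dx>0 .$$

\begin{theorem}\label{T1}
Let $N\ge1$ and let $K$ be compact.
\begin{itemize}
\item[(i)] $u$ is smooth in $\{(t,x):K\subset B(x,t)\}$.
\item[(ii)] For $0<\delta\le1$, $u$ is smooth in $\{t>T_\delta,\ \dist(x,K)<t-\delta\}$, where
$$T_\delta=C\big(\delta^{-1}+|\log m(\delta/14)|\big)^7,\qquad C=C(N,\diam K).$$
\item[(iii)] One cannot take $\delta=0$. There is a radially non-increasing, compactly supported $u_0\in BV\cap L^\infty(\R^N)$ such that, for every $t>0$, $u(t)$ is discontinuous across infinitely many spheres contained in $\Omega(t)$.
\end{itemize}
\end{theorem}

For instance, if $u_0$ is bounded below on a Lipschitz domain and vanishes outside it, the singular layer has width $O(t^{-1/7})$. By (iii), removing the layer requires some hypothesis. In the next two results that hypothesis leaves $u_0$ arbitrary on a compact set $E$.

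\begin{theorem}\label{T2}
Let $\Omega\subset\R^N$ be bounded, open and convex, and let $E\subset\Omega$ be compact. Let $u_0=g\,e^{\psi}\chi_\Omega$, where $\psi:\Omega\to\R$ is concave and $0\le g\in L^\infty(\R^N)$ is such that $\log g$ is Lipschitz in $\R^N\setminus E$. Then $u$ is smooth inside its support after a finite time.
\end{theorem}

This covers every bounded datum on $\Omega$ which is Lipschitz and bounded away from zero near $\partial\Omega$. It also allows data vanishing like a power of the distance to $\partial\Omega$. In dimension one the datum may be rough up to the boundary. Let
$$\kappa:=\Big(\frac{\sqrt5-1}{2}\Big)^{5/2}=0.3002\ldots$$

\begin{theorem}\label{T3}
Let $N=1$, $a=\inf K\ge-\infty$ and $b=\sup K\le\infty$.
\begin{itemize}
\item[(i)] Assume that $\min\{u_0,k\}$ is positive and locally Lipschitz in $(a,b)\setminus E$, for some $k>0$ and some compact $E\subset(a,b)$. Then $u$ is smooth inside its support after a finite time.
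\item[(ii)] If $u_0\ge k>0$ a.e. in $(a,b)$, this happens after the time
$$T=\kappa^{-1}\big(\log(\|u_0\|_\infty/k)+b-a\big).$$
The coefficient $\kappa^{-1}$ of the logarithm is optimal.
\end{itemize}
\end{theorem}

Part (i) contains the eventual smoothness proved in \cite{CCCSS} for supports with finitely many components; see Remark \ref{many} for infinitely many. No assumption on $u_t$ is made above, and regularity in time is in fact automatic.

\begin{theorem}\label{T4}
For any $N\ge1$, any $0\le u_0\in L^1\cap L^\infty(\R^N)$ and $0<s<t$,
$$\|u(t)-u(s)\|_1\le2N\log(t/s)\,\|u_0\|_1,\qquad |Du(t)|(\R^N)\le(1+N/t)\,\|u_0\|_1 .$$
In particular, $u\in BV((\tau,T)\times\R^N)$ whenever $0<\tau<T<\infty$.
\end{theorem}

The last assertion was known under additional conditions on $u_0$ \cite{ACM08,Cas11}, and was conjectured for $u_0\in BV$, see \cite{Cas11} and the appendix of \cite{CCCSS}.

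We do not decide whether smoothness up to the front holds, for $N\ge2$, when $u_0$ is merely bounded below on a smooth convex domain, or when $u_0$ is regular on a non-convex one. In those cases we only obtain Theorem \ref{T1}.

The proofs estimate $\nabla\log u$ for smooth approximations. The basic observation is that the equation for $\log u$ admits an inequality of Aronson--B\'enilan and Li--Yau type \cite{AB,LY}. Near the front we use that the solution is almost planar at late times, by Alexandrov reflection as in \cite{CVW}. We then double the space variable, following \cite{IL,AC}, with a distance adapted to this flatness. Eventual regularization is also known for the parabolic minimal surface equation \cite{BNO}.

The plan is the following. Section \ref{s2} contains the Harnack inequality and the proof of Theorem \ref{T4}. Section \ref{s3} gives gradient bounds in light cones, and Section \ref{s4} finds the decay rate at the front. Section \ref{s5} treats general data, Section \ref{s6} proves regularity up to the front, and Section \ref{s7} shows optimality. The standard facts we use are collected in the Appendix.

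\section{The logarithmic formulation: a Harnack inequality}\label{s2}

For $p\in\R^N$ let
$$W=\sqrt{1+|p|^2},\qquad \b=\frac pW,\qquad \A=D^2W=\frac{I-\b\otimes\b}{W},\qquad G=W-\frac1W .$$
Then $W^{-3}I\le\A\le W^{-1}I$ and $DG=(1+W^{-2})\b$. Unless otherwise stated these functions are evaluated at $p=\nabla w$, where $w=\log u$. Equation \eqref{rhe} becomes
\begin{equation}\label{weq}
w_t=H+G,\qquad H:=\dv\b=\A:D^2w .
\end{equation}

\begin{definition}
A smooth solution $u=e^w$ in $[0,\infty)\times\R^N$ is \emph{regular} if $u(0,x)\le Ce^{-|x|}$ and each derivative of $w$ of positive order is bounded on each strip $[0,T]\times\R^N$. An \emph{approximating sequence} is a sequence of regular solutions $u^n=e^{w^n}$ whose data are uniformly bounded and tend to $u_0$ in $L^1$.
\end{definition}

Unless we say otherwise, we use the data
\begin{equation}\label{std}
u_0^n=\rho_n*(u_0\chi_{B(0,n)})+\tfrac1n e^{-\sqrt{1+|x|^2}},
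\end{equation}
where $\rho_n\ge0$ is a mollifier supported in $B(0,1/n)$. By Proposition \ref{app}, $u^n(t)\to u(t)$ in $L^1$. By the same proposition, \emph{to prove that $u$ is smooth near $(t,x)$, with $x\in\Omega(t)$, it suffices to bound $\nabla w^n$ near that point, uniformly for large $n$.}

Given a regular solution, define
$$\L f=f_t-\dv(\A\nabla f)-DG\cdot\nabla f,\qquad S=\A^{1/2}D^2w\,\A^{1/2},\qquad h=w_t-W .$$
Note that $h=H-1/W$. Also $H=\operatorname{tr}S$, so that $H^2\le N|S|^2$.

\begin{lemma}\label{ident}
We have $\L W=-|S|^2$ and $\L h=|S|^2$. Moreover, for a smooth function $\alpha(t,x)$ and a smooth vector field $\beta(t,x)$,
\begin{equation}\label{key}
\begin{split}
\L(\alpha W+\beta\cdot\nabla w)\le{}&-\alpha|S|^2+W(\partial_t-\b\cdot\nabla)\alpha+\nabla w\cdot(\partial_t-\b\cdot\nabla)\beta\\
&+C_N(|\nabla\alpha|+|D\beta|)(1+|S|)+C_N(|D^2\alpha|+|D^2\beta|).
\end{split}
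\end{equation}
\end{lemma}

\begin{proof}
Write $w_k=\partial_{x_k}w$ and sum over repeated indices. Differentiating \eqref{weq} gives $\L w_t=\L w_k=0$. Hence $\L W=-\A_{kl}\,\A\nabla w_k\cdot\nabla w_l=-|S|^2$, and $\L h=|S|^2$.

From $\partial_{p_k}\A_{ij}=-(\b_i\A_{jk}+\b_j\A_{ik}+\b_k\A_{ij})/W$ we get $\dv\A=-(H\b+2\A\nabla W)/W$. Thus, for any smooth $\phi$,
$$\L\phi=\D\phi+\frac2W\A\nabla W\cdot\nabla\phi,\qquad
\D\phi:=\phi_t-DG\cdot\nabla\phi-\A:D^2\phi+\frac HW\,\b\cdot\nabla\phi .$$
We now use $\L(\phi f)=\phi\L f+f\L\phi-2\A\nabla\phi\cdot\nabla f$ and $\nabla w_k-\b_k\nabla W=W\nabla\b_k$. They give
$$\L(\alpha W)=-\alpha|S|^2+W\D\alpha,\qquad
\L(\beta_kw_k)=w_k\D\beta_k-2W\A\nabla\b_k\cdot\nabla\beta_k .$$
Finally, $|W\A\nabla\b_k|=W|\A^{1/2}S\A^{1/2}e_k|\le|S|$, and
$$W|\D\phi-\phi_t+\b\cdot\nabla\phi|\le C_N\big((1+|S|)|\nabla\phi|+|D^2\phi|\big).$$
This proves \eqref{key}.
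\end{proof}

\begin{proposition}
Every regular solution satisfies
\begin{equation}\label{LY}
w_t\ge\sqrt{1+|\nabla w|^2}-1-\frac Nt .
\end{equation}
Consequently, if $0<s<t$ and $|x-y|\le\tau:=t-s$, then
\begin{equation}\label{Har}
u(t,x)\ge u(s,y)\,(s/t)^N\exp\big(\sqrt{\tau^2-|x-y|^2}-\tau\big).
\end{equation}
\end{proposition}

\begin{proof}
The function $f=h+1+N/t$ is positive for small $t$. Wherever $f<0$ we have $H\le h+1<-N/t$, and so $\L f\ge H^2/N-N/t^2>0$. The maximum principle gives $f\ge0$, which is \eqref{LY}. To get \eqref{Har}, integrate \eqref{LY} along the segment from $(s,y)$ to $(t,x)$, using that $W(p)+v\cdot p\ge\sqrt{1-|v|^2}$ for $|v|\le1$.
\end{proof}

The flux $u\b$ has modulus at most $u$. Hence the mass in $B(x_0,r+t)$ does not decrease in time, and the mass in $B(x_0,r-t)$ does not increase. In the limit, the second fact shows that the entropy solution vanishes outside $\overline{\Omega(t)}$. Its positivity in $\Omega(t)$ follows from the next result.

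\begin{corollary}
Every regular solution satisfies, for all $x_0\in\R^N$ and $\delta>0$,
\begin{align}
u(t,x)&\ge c_N\,t^{-N}e^{-t}\int_{B(x_0,\delta)}u(0)&&\text{if }|x-x_0|\le t-3\delta,\label{pos}\\
u(t,x)&\le C_N\,t^{-N/2}\|u(0)\|_1&&\text{if }t\ge1.\label{sup}
\end{align}
\end{corollary}

\begin{proof}
Some $y\in B(x_0,2\delta)$ satisfies $u(\delta,y)\ge c_N\delta^{-N}\int_{B(x_0,\delta)}u(0)$, and then \eqref{Har} gives \eqref{pos}. If $t\ge1$, \eqref{Har} gives $u(t,x)\le2^Ne\,u(2t,y)$ for all $y\in B(x,\sqrt t)$. Integration in $y$ yields \eqref{sup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By \eqref{LY}, $u^n_t\ge-Nu^n/t$ and $|\nabla u^n|\le u_t^n+(1+N/t)u^n$. Since $\int u^n_t\,dx=0$,
$$\|u^n_t(t)\|_1\le\frac{2N}{t}\|u_0^n\|_1,\qquad\|\nabla u^n(t)\|_1\le\Big(1+\frac Nt\Big)\|u_0^n\|_1 .$$
Integrate the first inequality in time and let $n\to\infty$ in both.
\end{proof}

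\section{Gradient bounds in light cones}\label{s3}

\begin{lemma}\label{refl}
Let $K\subset B(0,R)$ and let $n$ be large. At points with $|x|>R$, either $\nabla w^n=0$ or the angle between $-\nabla w^n$ and $x$ is at most $\arcsin(R/|x|)$. In particular, $x\cdot\nabla w^n\le R|\nabla w^n|$ everywhere.
\end{lemma}

\begin{proof}
Let $|e|=1$ and $\ell\ge R$, and let $\tilde x$ be the reflection of $x$ across $\{x\cdot e=\ell\}$. For large $n$ the first term in \eqref{std} vanishes outside $B(0,R)$, while the second is radially decreasing. So $w^n(0,x)\le w^n(0,\tilde x)$ in $\{x\cdot e\ge\ell\}$. By comparison in this half-space, the inequality persists for $t>0$. Therefore $e\cdot\nabla w^n(t,x)\le0$ for every unit vector $e$ with $x\cdot e\ge R$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
By translation, it suffices to show that $K\subset B(0,R)$ implies smoothness in $\{|x|<t-R\}$. Fix $\eps>0$. For $w=w^n$ and $t\ge\eps$ let
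$$F=(t-R-\eps)W+x\cdot\nabla w+(t-R-2\eps)h .$$
Lemma \ref{refl} and \eqref{LY} give $F(\eps,\cdot)\le(R+\eps)(1+N/\eps)$. Apply Lemma \ref{ident} with $\alpha=t-R-\eps$ and $\beta=x$. Since $W-\b\cdot\nabla w=1/W$ and $h\le\sqrt N|S|$, we find
$$\L F\le-\eps|S|^2+C_N(1+|S|)\le C(N,\eps).$$
Hence $F\le C(1+t)$, with $C=C(N,R,\eps)$. If $|x|\le t-R-2\eps$, the coefficient of $h$ in $F$ is non-negative. Using \eqref{LY} once more, we get $\eps W\le C'(1+t)$ there, with $C'$ independent of $n$.
\end{proof}

The next estimate only uses a one-sided bound on the base of a backward cone.

\begin{proposition}\label{cone}
Let $x_0,x_*\in\R^N$ and $r,\tau,\Lambda>0$. For a regular solution set
$$f=(t+r)W+(x-x_0)\cdot\nabla w,\qquad \zeta=(\tau-t)^2-|x-x_*|^2 .$$
If $f(0,\cdot)\le\Lambda$ in $B(x_*,\tau)$, then $\zeta^2f\le C$ in $\{t\ge0,\ |x-x_*|\le\tau-t\}$. The constant depends only on $N,r,\tau,\Lambda$ and $|x_0-x_*|$.
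\end{proposition}

\begin{proof}
Use \eqref{key} with $\alpha=\zeta^2(t+r)$ and $\beta=\zeta^2(x-x_0)$. The two transport terms add up to $2\zeta(\zeta_t-\b\cdot\nabla\zeta)f+\zeta^2/W$. In the cone, $\zeta_t+|\nabla\zeta|\le0$ and $|\nabla\alpha|+|D\beta|\le C\zeta$. So wherever $f\ge0$,
$$\L(\zeta^2f)\le-r\zeta^2|S|^2+C\zeta|S|+C\le C' .$$
Since $\zeta^2f$ vanishes on the lateral boundary, the maximum principle concludes the proof.
\end{proof}

\section{Sub- and super-solutions: the decay rate at the front}\label{s4}

For scalar $p\ge0$ we have $1-G'(p)=(1-\b)(1-\b-\b^2)$. So $p-G(p)$ has a unique maximum, which is non-degenerate. It is attained where $\b=(\sqrt5-1)/2$, that is, at $p_*=\kappa^{1/5}=0.786\ldots$, and its value is $\kappa$. Since $p-G(p)$ tends to zero at $0$ and at $\infty$, there is $c_0>0$ such that
\begin{equation}\label{gap}
\kappa-p+G(p)\ge c_0\min\{(p-p_*)^2,9\}\qquad\text{for all }p\ge0.
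\end{equation}
As in \cite{ACMM}, we use barriers with a vertical tangent moving at unit speed. The new point is that the rates in (a) and (b) below coincide.

\begin{proposition}\label{bar}
There are $c,\gamma>0$, depending only on $N$, such that the following hold for every regular solution, every unit vector $e$ and every $k>0$.
\begin{itemize}
\item[(a)] If $u(0,x)\le ke^{-p_*x\cdot e}$, then $u(t,x)\le ke^{-\kappa t+p_*(t-x\cdot e)}$.
\item[(b)] If $u(0)\ge k$ in $B(x_0,r)$ with $r\ge1/2$, then $u(t)\ge ck(1+t)^{-\gamma}e^{-\kappa t}$ in $B(x_0,r+t)$.
\item[(c)] If $u(0)\le k$ in $\{x\cdot e>r\}$, then $u(t)\le ke^{2\sqrt t}$ in $\{x\cdot e>r+t\}$.
\end{itemize}
\end{proposition}

\begin{proof}
The bound in (a) is an exact solution. For (b) and (c) we compare $w$ with explicit barriers, see Remark \ref{comp}.

\noindent{\em Step 1. Proof of (c).} Given $\rho>0$, put $s=x\cdot e-r-t\ge0$ and
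$$\overline w=\log k+t/\rho+\rho-\sqrt{\rho^2-(\rho-s)_+^2}.$$
For this function $H\le1/\rho$, $G\le|\nabla\overline w|$ and $\overline w_t=1/\rho+|\nabla\overline w|$. So it is a super-solution, and $w\le\log k+t/\rho+\rho$. Now optimize in $\rho$.

\noindent{\em Step 2. Proof of (b) for bounded times.} Writing $B(x_0,r)$ as a union of balls of radius $1/2$, we may assume that $r=1/2$ and $x_0=0$. Put $\rho=t+1/2$. The function $\sqrt{\rho^2-|x|^2}-t-N\log\rho$ has $H=-N/\rho$, and its time derivative is $W-1-N/\rho\le H+G$. So it is a sub-solution in $\{|x|<\rho\}$. This gives (b) on any bounded time interval.

\noindent{\em Step 3. Proof of (b) for large times.} Let $A=\max\{8,4/c_0\}$ and $\gamma=A+2N+2c_0A^2$. For $\rho\ge A^2$ and $d=\rho-|x|>0$ define
$$\alpha=\frac A{\sqrt{d(1+d)}},\qquad\beta=\frac{Ad}\rho,\qquad p(\rho,d)=p_*+\alpha-\beta,$$
$$\underline w=-\kappa\rho-\gamma\log\rho+\int_0^dp(\rho,s)_+\,ds .$$
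The function $p$ decreases with $d$, and $\alpha\beta\le A^2/\rho\le1$. Thus $p\ge0$ forces $\beta\le2$, and hence $|x|\ge\rho/2$. Where $p<0$, $\underline w$ is locally constant in $x$ and $\underline w_t\le-\kappa+2/A<0$. Where $p\ge0$, it is a sub-solution provided that
\begin{equation}\label{need}
\frac{\beta^2}{2A}+\frac{|p_d|}{(1+p^2)^{3/2}}+\frac{2N}\rho\le\kappa-p+G(p)+\frac\gamma\rho .
\end{equation}
Since $d\alpha\le A$ and $1/d=(1+d)\alpha^2/A^2$, we have
$$|p_d|\le\frac\alpha d+\frac A\rho\le\frac{\alpha^2+\alpha^3}A+\frac A\rho .$$
If $\alpha\le3$, the left side of \eqref{need} is at most $(4\alpha^2+\beta^2)/A+(A+2N)/\rho$. By \eqref{gap}, the right side is at least $c_0(\alpha^2+\beta^2)+(\gamma-2c_0A^2)/\rho$. If $\alpha>3$, then $\beta<1/3$ and $p\ge\alpha$. The left side is then at most $2/A+(A+2N)/\rho$, and the right side is at least $4c_0+\gamma/\rho$. So \eqref{need} holds in both cases.

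By Step 2, $w\ge\underline w+\log k-C_N$ when $\rho=A^2$. This inequality persists afterwards, and (b) follows.
\end{proof}

\section{Smoothing effects: the general situation}\label{s5}

We show that an almost planar solution of moderate oscillation cannot stay steep along a light ray for long. Write $x=(x_1,x')$; if $N=1$, all primed terms are absent. Let
$$Q_j=\{(t,x):-j\lambda^6\le t\le0,\ |x_1-t|\le j\delta,\ |x'|\le j\lambda^2\},\qquad
\mathcal C=\{p:|p'|\le-\lambda^{-4}p_1\}.$$

\begin{proposition}\label{two}
There is $C_0=C_0(N)$ with the following property. Let $0<\delta\le1$ and $\lambda\ge C_0/\delta$. Let $w$ be a smooth solution of \eqref{weq} in $Q_3$ such that $\nabla w\in\mathcal C$, and whose oscillation on each time slice of $Q_3$ is at most $\lambda$. Then $|\nabla w(0,0)|\le2\lambda^3$.
\end{proposition}

\begin{proof}
Put $\eps=1/(\lambda\delta)$, so that $1/\lambda\le\eps\le1/C_0$. The constants $c,C$ depend only on $N$. Define
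$$\varrho(z)=\sqrt{z_1^2+\lambda^{-4}|z'|^2},\qquad
\eta(t,x)=\lambda\Big(\frac{-t}{\lambda^6}+\frac{(x_1-t)^2}{\delta^2}+\frac{|x'|^2}{\lambda^4}\Big).$$
With $s=\lambda^2\varrho\in[0,1]$, let
$$\omega_1(\varrho)=\lambda s^{1/2},\qquad\omega_2(\varrho)=\lambda(2s-s^{3/2}).$$
Both are concave, equal $\lambda$ at $s=1$, and satisfy
\begin{equation}\label{om}
\omega'\ge\lambda^3/2,\qquad\Gamma:=|\omega''|/(\omega')^3\ge\tfrac3{32}\lambda^{-4}.
\end{equation}
The ratio $\theta:=\varrho|\omega''|/\omega'$ equals $1/2$ for $\omega_1$, and is at least $\frac38s^{1/2}$ for $\omega_2$.

We claim, first for $\omega=\omega_1$ and then for $\omega=\omega_2$, that
\begin{equation}\label{claim}
Z:=w(t,y)-w(t,x)-\omega(\varrho(y-x))-\eta(t,x)\le0
\end{equation}
whenever $(t,x)\in Q_1$ and $\varrho(y-x)\le\lambda^{-2}$. Note that then $(t,y)\in Q_2$. The proposition follows from \eqref{claim} for $\omega_2$ at $(t,x)=(0,0)$.

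The proof for $\omega_1$ uses the hypotheses only in $Q_2$. Since $Q_1+Q_2\subset Q_3$, it applies to every translate of $w$ by a point of $Q_1$. So, when treating $\omega_2$, we already know that
\begin{equation}\label{hol}
w(t,y)-w(t,x)\le\omega_1(\varrho(y-x))\qquad\text{for the same triples }(t,x,y).
\end{equation}

\noindent{\em Step 1. The maximum point.} Suppose that $Z$ has a positive maximum, attained at $(t,x,y)$, and let $z=y-x$. Then $0<\varrho(z)<\lambda^{-2}$ and $\eta<\lambda$. In particular, $(t,x)$ is not on the parabolic boundary of $Q_1$. For $\omega_2$, \eqref{hol} also gives $\eta<\lambda s^{1/2}$. In both cases $\eta\le3\lambda\theta$. As $|\nabla\eta|^2\le4\lambda\eta/\delta^2$, we get
\begin{equation}\label{eta}
|\nabla\eta|\le2\eps\lambda^2,\qquad|\nabla\eta|^2\le12\eps^2\lambda^4\theta .
\end{equation}
The first order conditions are
$$p:=\nabla w(t,y)=\frac{\omega'}\varrho(z_1,\lambda^{-4}z'),\qquad q:=\nabla w(t,x)=p-\nabla\eta .$$
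Since $p\in\mathcal C$, we have $|z'|\le|z_1|$. Hence $|z|\le\sqrt2\varrho$ and $\omega'/\sqrt2\le|p|\le\omega'$. For large $C_0$, the segment $[p,q]$ lies in $\mathcal C\cap\{|\cdot|\ge\omega'/2\}$.

Write $M[\xi]=M\xi\cdot\xi$. We have $D^2\varrho\,z=0$ and $D^2\varrho[\xi]\le\varrho(\xi)^2/\varrho(z)$. Replacing $\xi$ by $\xi-(\xi_1/z_1)z$, whose first component vanishes, we obtain
\begin{equation}\label{hess}
D^2\varrho[\xi]\le2\lambda^{-4}|\xi|^2/\varrho(z)\qquad\text{for all }\xi\in\R^N .
\end{equation}

\noindent{\em Step 2. Second order terms.} For all vectors $\zeta,\xi$, maximality gives
\begin{equation}\label{sec}
D^2w(t,y)[\zeta]-D^2w(t,x)[\xi]\le\omega''\big(\nabla\varrho\cdot(\zeta-\xi)\big)^2+\omega'D^2\varrho[\zeta-\xi]+D^2\eta[\xi].
\end{equation}
Let $\sigma=\A^{1/2}$. With $\hat v=v/|v|$,
$$\sigma(v)=W(v)^{-1/2}(I-\hat v\otimes\hat v)+W(v)^{-3/2}\,\hat v\otimes\hat v,$$
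so $|D\sigma(v)|\le C|v|^{-3/2}$ for $|v|\ge1$. Choose an orthonormal basis $f_1,\dots,f_N$ with $f_1$ parallel to $\sigma(p)^{-1}z$. Set $\zeta_k=\sigma(p)f_k$ and $\xi_k=\sigma(q)f_k$. Then $\zeta_1$ is parallel to $z$, and
$$(\nabla\varrho\cdot\zeta_1)^2=\frac{\varrho^2|\zeta_1|^2}{|z|^2}\ge\frac{c}{(\omega')^{3}},\qquad
|\zeta_k-\xi_k|^2\le\frac{C|\nabla\eta|^2}{(\omega')^{3}},\qquad D^2\varrho[\xi_1]=D^2\varrho[\zeta_1-\xi_1].$$
Add up \eqref{sec} for the pairs $(\zeta_1,0)$, $(0,\xi_1)$ and $(\zeta_k,\xi_k)$, $k\ge2$. Keep the term in $\omega''<0$ only for the first pair. By \eqref{hess},
$$H(t,y)-H(t,x)\le-c\Gamma+\frac{C|\nabla\eta|^2}{\lambda^4\varrho\,(\omega')^2}+\A(q):D^2\eta .$$
By \eqref{eta}, the middle term is at most $C\eps^2\Gamma$. Since $q\in\mathcal C$ and $|q|\ge\lambda^3/4$, we have $\A_{11}(q)\le W(q)^{-3}+\lambda^{-8}W(q)^{-1}\le C\lambda^{-9}$ and $\A(q)\le C\lambda^{-3}I$. So the last term is at most $C\lambda^{-6}$. Therefore
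\begin{equation}\label{H}
H(t,y)-H(t,x)\le-(c-C\eps^2)\Gamma+C\lambda^{-6}.
\end{equation}

\noindent{\em Step 3. First order terms and conclusion.} On the segment $[p,q]$ we have $|G_{p_1}+1|\le C\lambda^{-6}$ and $|G_{p'}|\le C\lambda^{-4}$. Also $|\nabla_{x'}\eta|\le2/\lambda$ and $\eta_t=-\eta_{x_1}-\lambda^{-5}$. Together with \eqref{eta}, this gives
$$G(p)-G(q)-\eta_t\le C\eps\lambda^{-4}.$$
Since $Z_t\ge0$ at the maximum, \eqref{weq} and \eqref{H} yield
$$0\le-(c-C\eps^2)\Gamma+C\eps\lambda^{-4}.$$
If $C_0$ is large, this contradicts \eqref{om}. So \eqref{claim} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
By homogeneity and translation we may assume that $\|u_0\|_\infty=1$ and $0\in K$. Let $R=1+\diam K$; constants now depend on $N$ and $R$. We prove the statement with $7\delta$ in place of $\delta$, and write $m=m(\delta/2)$.

For large $n$ we have $\int_{B(x_0,\delta)}u_0^n\ge m$ for all $x_0\in K$. By \eqref{pos}, $u^n(1+3\delta)\ge cm$ in $B(x_0,1)$. Moreover, $u_0^n\le Ce^{-p_*|x|}$. So Proposition \ref{bar}(a),(b) gives, for $t\ge4$ and $\dist(x,K)\le t-3\delta$,
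\begin{equation}\label{osc}
-C-|\log m|-\gamma\log t\le w^n(t,x)+\kappa t\le C+p_*(t-|x|).
\end{equation}

By part (i), we need only consider points $(t_*,x_*)$ with $|x_*|>t_*-R-1$ and $\dist(x_*,K)<t_*-7\delta$. Let $\lambda=t_*^{1/7}$, and assume that $\lambda\ge C_1(\delta^{-1}+|\log m|)$ with $C_1$ large. Let $x_0\in K$ be nearest to $x_*$. After a rotation, $x_*-x_0=(t_*-d)e_1$ with $7\delta<d<2R+1$.

If $(t,x)\in(t_*,x_*)+Q_3$, then $t\ge t_*/2$ and $x-x_0=(t-d+s,z')$, with $|s|\le3\delta$ and $|z'|\le3\lambda^2$. Hence
$$t-2R-4\le|x-x_0|\le t-4\delta+C\lambda^{-3}\le t-3\delta .$$
By \eqref{osc}, the oscillation of $w^n$ on each time slice is at most $C+|\log m|+7\gamma\log\lambda\le\lambda$. The angle between $x$ and $e_1$ is at most $C\lambda^{-5}$, so Lemma \ref{refl} shows that $\nabla w^n\in\mathcal C$. Proposition \ref{two} now gives $|\nabla w^n(t_*,x_*)|\le2t_*^{3/7}$. This holds at all such points as soon as $n$ exceeds a threshold which does not depend on the point.
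\end{proof}

\section{Smoothing effects: regularity up to the front}\label{s6}

\subsection{Convex supports}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $0<\delta\le1$ with $3\delta\le\dist(E,\partial\Omega)$. Note that $\partial\Omega\subset K\subset\overline\Omega$. By Theorem \ref{T1}(ii), it suffices to prove smoothness near each point $(t_*,x_*)$ with
$$t_*>\delta+\diam\Omega,\qquad t_*-\delta\le\dist(x_*,K)<t_* .$$
Such an $x_*$ lies outside $\overline\Omega$, so $\dist(x_*,E)\ge t_*+2\delta$. Pick $x_0\in\Omega$ with $|x_*-x_0|<t_*$, and $r>0$ with $\overline{B(x_0,2r)}\subset\Omega$.

We approximate with the data $u_0^n=g_ne^{\psi_n}$, where
$$g_n=\rho_n*g+\frac1n,\qquad\psi_n=\rho_n*\sup_{y\in\Omega}\big(\psi(y)-n|\cdot-y|\big).$$
Each $\psi_n$ is concave and Lipschitz. As $\psi$ is bounded above, $\psi_n\le C-n\dist(\cdot,\Omega)$. Also $\psi_n\to\psi$ locally uniformly in $\Omega$. So these data define an approximating sequence.

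For large $n$, $|\nabla\log g_n|$ is uniformly bounded in $B(x_*,t_*+\delta)$. By concavity,
$$r|\nabla\psi_n(x)|+(x-x_0)\cdot\nabla\psi_n(x)=\max_{|y-x_0|\le r}(x-y)\cdot\nabla\psi_n(x)\le\psi_n(x)-\min_{|y-x_0|\le r}\psi_n(y)\le C .$$
Thus Proposition \ref{cone} applies with $\tau=t_*+\delta$ and with $\Lambda$ independent of $n$. Near $(t_*,x_*)$ we have $f\ge rW$, and $\zeta$ is bounded away from zero. So $\nabla w^n$ is uniformly bounded there.
\end{proof}

\subsection{The one-dimensional case}

When $N=1$, gradient bounds propagate separately along each family of light rays, and within each sub-level set of $u$. To see this we use a cut-off which depends on the solution, in the manner of Korevaar \cite{Kor}. Let
$$P_k^\pm=(\mp w_x)_+\,(1-u/k)_+ .$$

\begin{lemma}\label{ray}
Let $\zeta\in C_c^\infty(\R)$, $0\le\zeta\le1$. There is $C_\zeta$ such that, for every regular solution, every $k>0$ and all $t\ge t_0\ge0$,
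$$\sup_x\zeta(x\mp t)^2P^\pm_k(t,x)\le3+\sup_x\zeta(x\mp t_0)^2P_k^\pm(t_0,x)+C_\zeta(t-t_0).$$
\end{lemma}

\begin{proof}
By symmetry we take the upper signs. Let $v=-w_x$, $\phi=1-u/k$, $\zeta=\zeta(x-t)$ and $P=v_+\phi_+\zeta^2$. It suffices to bound $P_t$ from above at a spatial maximum where $P>3$. There $v>3$, so $v^2/W^2>9/10$.

Let $\M=\partial_t-W^{-3}\partial_{xx}-G'(w_x)\partial_x$. From \eqref{weq}, and since $|1+G'(w_x)|\le W^{-2}$ when $v>0$, we obtain
$$\M v=-\frac{3vv_x^2}{W^5},\qquad\M\phi=\frac{2uv^2}{kW^3}\le\frac2W,\qquad\M\zeta\le\frac C{W^2}.$$
Put $X=v_x/v$, $Y=\phi_x/\phi$ and $V=2\zeta_x/\zeta$. At the maximum $X+Y+V=0$, so $Y^2\le\frac32X^2+3V^2$. Hence
$$\frac{P_t}P\le\M\log P=\frac{(1-3v^2/W^2)X^2+Y^2+V^2/2}{W^3}+\frac{\M\phi}\phi+\frac{2\M\zeta}\zeta
\le\frac{4V^2}{W^3}+\frac2{W\phi}+\frac C{W^2\zeta}.$$
Since $P\le W\phi\zeta^2$, we conclude that $P_t\le C_\zeta$.
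\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Here ``locally bounded'' refers to $u^n$, uniformly for large $n$.

\noindent{\em Step 1. Part (i): the initial time.} We may assume that $E$ is an interval. Let $E'$ consist of $E$ and those of $a,b$ which are finite. We claim that $P^\pm_{k/2}(0,\cdot)$ is locally bounded in $\R\setminus E'$. On compact sets outside $[a,b]$, \eqref{std} gives $|w^n_x|\le1$. Near a compact subset of $(a,b)\setminus E$, the function $\min\{u_0,k\}$ is Lipschitz and bounded below. If $u_0^n(x)<k/2$ at a point of that subset and $n$ is large, then $u_0=\min\{u_0,k\}$ a.e. in $(x-1/n,x+1/n)$. This bounds $w_x^n(0,x)$ and proves the claim.

\noindent{\em Step 2. Part (i): conclusion.} Fix $t_1>|E|$, so that $\Omega(t_1)=(a-t_1,b+t_1)$. By Lemma \ref{ray}, $P_{k/2}^\pm(t_1,\cdot)$ is locally bounded outside $E'\pm t_1$. Apart from the points $b+t_1$ and $a-t_1$, these exceptional sets lie in a compact subset of $\Omega(t_1)$. By \eqref{pos}, $u^n(t_1)\ge k'$ near that subset, for some $k'\in(0,k/2]$. There $P^\pm_{k'}=0$, and everywhere $P^\pm_{k'}\le P^\pm_{k/2}$.

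A second use of Lemma \ref{ray} shows that both $P^\pm_{k'}$ are locally bounded in $\{t>t_1,\ x\in\Omega(t)\}$. By \eqref{sup}, $u^n\le k'/2$ after a finite time independent of $n$. From then on $w_x^n$ is locally bounded inside the support.

\noindent{\em Step 3. Part (ii).} Now $a$ and $b$ are finite. Before mollifying in \eqref{std}, replace $u_0$ by $k$ on $(a,a+2/n)\cup(b-2/n,b)$. Then $u_0^n\ge k$ on $[a+1/n,b-1/n]$, and $w_x^n(0,x)\ge-1$ for $x\le a+1/n$. So $P_k^+(0,x)\le1$ for $x\le b-1/n$, and symmetrically for $P_k^-$. By Lemma \ref{ray}, both are locally bounded in $\{t>0,\ x\in\Omega(t)\}$.

If $t>T$ and $x\ge a+t$, Proposition \ref{bar}(a) gives $u^n\le k''<k$ near $(t,x)$ for large $n$, because
$$\|u_0\|_\infty e^{-\kappa t+p_*(b+t-x)}\le\|u_0\|_\infty e^{-\kappa t+b-a}<k .$$
So $u$ is smooth near such points of $\Omega(t)$, and likewise if $x\le b-t$. The remaining points are covered by Theorem \ref{T1}(i). Optimality is proved in the next section.
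\end{proof}

\section{Persistent jumps: optimality of the results}\label{s7}

Passing to the limit along \eqref{std}, parts (b) (with $r\ge1$) and (c) of Proposition \ref{bar} hold for entropy solutions, for every $t$ and a.e. $x$.

\begin{proof}[Proof of Theorem \ref{T1}(iii)]
Let $r_j=2-1/j$ and $u_0=\sum_{j\ge1}\chi_{B(0,r_j)}/j!$. Fix $t>0$ and a unit vector $e$. Then
$$u(t)\ge\frac{c(1+t)^{-\gamma}e^{-\kappa t}}{j!}\ \text{ in }B(0,r_j+t),\qquad
u(t)\le\frac{2e^{2\sqrt t}}{(j+1)!}\ \text{ in }\{x\cdot e>r_j+t\}.$$
For all large $j$ the first bound exceeds the second. So $u(t)$ is essentially discontinuous at every point of the sphere $\{|x|=r_j+t\}\subset\Omega(t)$.
\end{proof}

\begin{proof}[Optimality in Theorem \ref{T3}(ii)]
Let $u_0=1$ on $(-1,1)$, $u_0=k<1$ on the rest of $(-2,2)$, and $u_0=0$ elsewhere. The same two bounds show that $u(t)$ is discontinuous at $x=1+t$ as long as $c(1+t)^{-\gamma}e^{-\kappa t}>ke^{2\sqrt t}$. Together with the upper bound already proved, this shows that the smoothing time is $(\kappa^{-1}+o(1))\log(1/k)$ as $k\to0$.
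\end{proof}

\begin{remark}\label{many}{\rm
For $u_0=\sum_{j\ge1}\chi_{[3j,3j+2]}/j!\in BV(\R)$, the same argument gives interior jumps at $x=3j+2+t$, for every $t>1/2$ and all large $j$. So, when the support has infinitely many components, finiteness of the singular set in each component does not imply eventual smoothness.}
\end{remark}

\section{Appendix: Entropy solutions and regular approximations}

We refer to \cite{ACM05}, or to the appendix of \cite{CCCSS}, for the definition of entropy solution. From that theory we use one result.

\begin{theorem}[\cite{ACM05}]\label{wp}
For each $0\le u_0\in L^1\cap L^\infty(\R^N)$, equation \eqref{rhe} has a unique entropy solution $u\in C([0,\infty),L^1(\R^N))$ with $u(0)=u_0$. Any two such solutions satisfy $\|u(t)-\bar u(t)\|_1\le\|u_0-\bar u_0\|_1$.
\end{theorem}

\begin{proposition}\label{app}
Let $w_0$ be smooth, with bounded derivatives of every positive order, and let $e^{w_0}\le Ce^{-|x|}$. Then the entropy solution with datum $e^{w_0}$ is regular.

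Any approximating sequence satisfies $u^n(t)\to u(t)$ in $L^1$, uniformly in $t$. If moreover $\nabla w^n$ is bounded, uniformly for large $n$, near a point $(t,x)$ with $x\in\Omega(t)$, then $u$ is smooth and positive near that point.
\end{proposition}

\begin{proof}
Modify $\b(p)$ and $G(p)$ for $|p|>\|\nabla w_0\|_\infty+1$, so that \eqref{weq} becomes uniformly parabolic with Lipschitz nonlinearities. The classical theory \cite[Chapter V, \S8]{LSU}, applied to $w-w_0$, gives a global smooth solution whose derivatives are bounded on strips. Each directional derivative solves a linear equation with no zero order term. Hence $|\nabla w|\le\|\nabla w_0\|_\infty$, as in \cite{Cas07}, and $w$ solves \eqref{weq} itself. On each strip, $e^w$ and its derivatives are $O(e^{-|x|})$, and the chain rule shows that the entropy inequalities hold as identities. This proves the first statement, and the convergence follows from Theorem \ref{wp}.

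Near $(t,x)$, the functions $w^n$ are uniformly bounded above by the maximum principle, and below by \eqref{pos}. The gradient bound makes \eqref{weq} uniformly parabolic there. The interior H\"older estimate for the gradient \cite[Chapter V, Theorem 3.1]{LSU} and Schauder estimates then bound all derivatives of $w^n$ in a smaller neighborhood, uniformly in $n$.
\end{proof}

\begin{remark}\label{comp}{\rm
For a regular solution, $\L$ is uniformly parabolic with bounded coefficients on each strip. So the maximum principle holds, in $\R^N$ or in a half-space, for functions of at most linear growth. The same is true for the linear equation satisfied by the difference of two solutions.

The barriers in Steps 1--3 of Proposition \ref{bar} are compared with $w$ by the first contact argument, after adding $\pm\eps(1+t)$ to make them strict. Contact cannot occur on the lateral boundary. Indeed, $w$ is smooth there, while the sub-solutions rise, and the super-solution falls, with infinite slope as one moves into the domain. In Step 1 it cannot escape to infinity, because $w\to-\infty$.

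The barriers in Steps 1 and 3 are only $C^{1,1}$ where they become constant in $x$. At such a contact point we use the smooth continuation of the non-constant piece, obtained by omitting the positive part. It lies above the barrier in Step 1 and below it in Step 3, so it also touches $w$.}
\end{remark}

\end{document}
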